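# A short proof of the Meier–Shi–Zeng Tate differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier, Shi and Zeng determined all differentials leaving the first diagonal of the Tate spectral sequence of $N_1^2H\mathbb F_2$, and matched them with the Hill–Hopkins–Ravenel slice differentials. Their proof goes through the localized slice spectral sequence of the $C_4$-norm of $BP_{\mathbb R}$. We obtain the Tate differentials directly from the classical Nishida relation. The correspondence then follows from a connectivity argument.

## 1. The theorem

Let $H=H\mathbb F_2$ and $R=N_1^2H$. The underlying spectrum of $R$ is $H\wedge H$ with the swap action. Its homotopy is the dual Steenrod algebra $\mathcal A_*$, and the swap exchanges Milnor's generator $\xi_k$ with its conjugate $\zeta_k$. Write $\sigma$ for the sign representation and $\rho=1+\sigma$.

The Tate spectral sequence of a spectrum $W$ with $C_2$-action comes from the filtration $(\tau_{\ge n}W)^{tC_2}$. It has
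$$E_2^{s,n}=\hat H^s(C_2;\pi_nW),\qquad d_r\colon E_r^{s,n}\to E_r^{s+r,\,n+r-1}.$$
Taking $W=S^{-V}\wedge R$ for $V\in RO(C_2)$ gives a multiplicative spectral sequence with
$$E_2=\hat H^0(C_2;\mathcal A_*)[u^{\pm1},a^{\pm1}],\qquad |u|=1-\sigma,\quad |a|=-\sigma .$$
Multiplication by the Euler class $a=a_\sigma$ is an isomorphism of spectral sequences. The powers of $x=u/a$ span $\hat H^*(C_2;\mathcal A_0)$, which is the *first diagonal of slope $-1$* in Adams grading.

We write $[w]\in\hat H^0$ for the class of an invariant element $w$. For $m=2^k-1$, the norm $N(\xi_k)\in\pi^{C_2}_{m\rho}R$ is represented by $[\xi_k\zeta_k]u^{-m}$.

The *doubled* spectral sequence uses $\tau_{\ge\lceil n/2\rceil}R$ in place of $\tau_{\ge n}R$. This is a reindexing that turns $d_r$ into $d_{2r-1}$.

Finally, let $X=N_2^4BP_{\mathbb R}$, and let $\lambda$ be the faithful two-dimensional representation of $C_4$. The *slice differentials* of $X$ [HHR, Theorem 9.9] are
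$$d_{4m+1}\big(u_{2\sigma}^{2^{k-1}}\big)=N(\bar t_k)\,a_\lambda^{m}a_\sigma^{2m+1},\qquad k\ge1,\quad m=2^k-1. \tag{S$_k$}$$

The following is the main theorem of [MSZ]. It is stated there as Theorem 1.6 and proved, in doubled indexing, as Theorem 6.6.

**Theorem.** *Let $k\ge1$ and $m=2^k-1$.*

**(a)** *In the Tate spectral sequence of $R$, the class $u^{2^k}$ survives to $E_{2m+1}$, and*
$$d_{2m+1}\big(u^{2^k}\big)=N(\xi_k)\,a^{2m+1}\neq0. \tag{T$_k$}$$

**(b)** *The nonzero differentials leaving the first diagonal are exactly*
$$\begin{aligned}
d_2(x^n)&=[\xi_1]\,x^{n-2}&&\text{for $n$ odd},\\
d_{2m+1}(x^n)&=[\xi_k\zeta_k]\,x^{n-2m-1}&&\text{for $n$ an odd multiple of $2^k$, $k\ge1$}.
\end{aligned}$$

**(c)** *Geometric $C_2$-fixed points give a map from the slice spectral sequence of $X$ to the doubled Tate spectral sequence of $R$. It factors through the localizations at $a_\lambda$ and $a_\sigma$. It carries the source and target of* (S$_k$) *to those of* (T$_k$).

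Thus the slice differentials correspond one-to-one to the differentials (T$_k$), which generate all differentials leaving the first diagonal after $E_2$.

### Previous work

The only earlier proof I know is that of [MSZ]. It uses:

1. the slice theorem and the slice differentials theorem of [HHR];
2. the localized slice spectral sequence and the $RO(C_4)$-graded homotopy of $a_\lambda^{-1}H\underline{\mathbb Z}$, to show that $N(\bar t_k)a_\sigma^{2m}\ne0$;
3. compatibility of the comparison map with norms, proved using $N_\infty$-structures on localizations;
4. the calculation $\Phi^{C_2}(\bar t_k)=\xi_k$;
5. a combinatorial proof that $[\xi_k\zeta_k]\neq0$ in Tate cohomology.

The slice side has since been generalized [MSZ2]. Hahn–Wilson [HW] and Nikolaus [Nik] give short proofs that the abutment is $R^{tC_2}\simeq H$, which is the Segal conjecture for $C_2$. They use descent spectral sequences and do not compute the differentials above.

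### What is new

The new contribution is the proof. Parts (a) and (b) use none of items 1–5, no Real bordism, no group other than $C_2$, and no information about the abutment. The key is an explicit linear functional on $\mathcal A_{2m}$ that detects $\xi_k\zeta_k$ and vanishes on everything killed by a differential of length at most $2m$.

Slices enter only in (c), whose statement concerns them. There we need only compute the images of the sources, since the targets then match by naturality. Items 2–5 are not used anywhere.

## 2. Preliminaries

We use two standard facts about the quadratic construction $D_2Y=(Y\wedge Y)_{hC_2}$. For a spectrum $W$ with $C_2$-action, write $\operatorname{tr}\colon W_{hC_2}\to W$ for the transfer.

**Norms** [HHR, §§2.3, 2.5]. Since $\Phi^{C_2}N_1^2Y\simeq Y$, there is a cofibre sequence
$$D_2Y\longrightarrow (N_1^2Y)^{C_2}\longrightarrow Y. \tag{1}$$
The first map, followed by restriction to $Y\wedge Y$, is the transfer. Since $R$ is a commutative $C_2$-ring spectrum, the norm $N(\xi_k)$ is defined, and it restricts to $\xi_k\zeta_k$.

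**The Nishida relation** ([Nis]; in this form [Kuh, Proposition 3.15(i)]). Cohomology has $\mathbb F_2$ coefficients. The cohomology of homotopy orbits is naturally a module over $H^*(BC_2)=\mathbb F_2[t]$.

Let $Y$ be a bounded below spectrum of finite type. For $y\in H^d(Y)$, let $P(y)\in H^{2d}(D_2Y)$ be the pullback of the bottom class of $D_2\Sigma^dH$. Put $y*y'=\operatorname{tr}^*(y\otimes y')$. Then $t\cdot(y*y')=0$, and the total Steenrod square satisfies
$$Sq\,P(y)=\sum_{i\ge0}(1+t)^{d-i}P(Sq^iy)+\sum_{0\le i<j}Sq^iy*Sq^jy. \tag{2}$$
(Kuhn writes $\hat Q_r(y)$ for $t^rP(y)$.)

Next we describe boundaries in a Tate spectral sequence. Let $B_r\subset E_2^{0,0}$ be the subgroup of classes killed by $d_2,\dots,d_r$. Thus $B_r/B_{r-1}$ is the image of $d_r$ in $E_r^{0,0}$.

**Lemma.** *Let $w\in(\pi_0W)^{C_2}$ and $r\ge1$. Then $[w]\in B_r$ if and only if $w$ is in the image of*
$$\operatorname{tr}\colon\pi_0\big((\tau_{>-r}W)_{hC_2}\big)\to\pi_0W.$$

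*Proof.* Let $Z=\tau_{[1-r,\,0]}W$. By construction of the spectral sequence, $B_r$ is the kernel of
$$\pi_0(\tau_{[0,0]}W)^{tC_2}\to\pi_0Z^{tC_2}.$$
Since $Z$ has no homotopy in positive degrees, $\pi_0Z^{hC_2}=(\pi_0W)^{C_2}$. The cofibre sequence $Z_{hC_2}\to Z^{hC_2}\to Z^{tC_2}$ therefore shows that $[w]\in B_r$ exactly when $w$ is a transfer from $\pi_0Z_{hC_2}$. Finally, $\pi_0Z_{hC_2}=\pi_0(\tau_{>-r}W)_{hC_2}$, because homotopy orbits preserve connectivity. ∎

## 3. The Tate differentials

### Proof of (a)

Put
$$Y=\Sigma^{-m}H,\qquad W=N_1^2Y=S^{-m\rho}\wedge R,\qquad w=\xi_k\zeta_k\in\mathcal A_{2m}=\pi_0W.$$
The lowest homotopy group of $W$ is $\pi_{-2m}W=\mathbb F_2$. We show that $[w]$ lies in $B_{2m+1}$ but not in $B_{2m}$.

Let $\iota\in H^0(H)$ and $y\in H^{-m}(Y)$ be the fundamental classes. Define $\theta\colon\mathcal A_{2m}\to\mathbb F_2$ by
$$\theta(v)=\sum_{0\le i<m}\big\langle Sq^i\iota\otimes Sq^{2m-i}\iota,\ v\big\rangle ,$$
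where the brackets evaluate a cohomology class on a homotopy class.

**Step 1: $[w]\in B_{2m+1}$.**

The class $N(\xi_k)\in\pi_0W^{C_2}$ restricts to $w$. Since $\pi_0Y=0$, it lifts to $\pi_0D_2Y$ by (1). So $w$ is a transfer from $\pi_0W_{hC_2}$. As $W=\tau_{>-2m-1}W$, the Lemma applies.

(Lifting a norm through the transfer is the device in the Segal–Crabb proof of the Kahn–Priddy theorem; see [Bal].)

**Step 2: $\theta$ vanishes on transfers from $\pi_0(\tau_{>-2m}W)_{hC_2}$.**

The class $P(y)$ has degree $-2m$, so it pulls back to zero on $(\tau_{>-2m}W)_{hC_2}$ by connectivity. Hence so does every homogeneous component of
$$(1+t)^{2m}\,Sq\,P(y)=\sum_{i\ge0}(1+t)^{m-i}P(Sq^iy)+\sum_{i<j}Sq^iy*Sq^jy .$$

Take the component of degree $0$. The class $P(Sq^iy)$ has degree $-2(m-i)$. For $i>m$ this degree is positive. For $i<m$ the polynomial $(1+t)^{m-i}$ has no term $t^{2(m-i)}$. So only $i=m$ contributes to the first sum, and the component is
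$$P(Sq^my)+\sum_{i<m}Sq^iy*Sq^{2m-i}y .$$
Evaluating on any $z\in\pi_0D_2Y$ that comes from $(\tau_{>-2m}W)_{hC_2}$ gives
$$\theta(\operatorname{tr}z)=\langle P(Sq^my),z\rangle .$$

Since $m$ is odd, $Sq^my=Sq^1Sq^{m-1}y$ lifts to a map $Y\to H\mathbb Z$. Therefore $P(Sq^my)$ is the reduction of the integral class
$$D_2Y\to D_2H\mathbb Z\to H\mathbb Z.$$
This class vanishes on $\pi_0D_2Y$, which is a torsion group because $Y$ is rationally trivial. Thus $\theta(\operatorname{tr}z)=0$.

**Step 3: $\theta(w)=1$.**

By the Cartan formula,
$$p(v)=\sum_{i,j}\langle Sq^i\iota\otimes Sq^j\iota,\,v\rangle\,\alpha^i\beta^j$$
defines a ring homomorphism $p\colon\mathcal A_*\to\mathbb F_2[\alpha,\beta]$. Conjugating $v$ exchanges $\alpha$ and $\beta$.

Let $\chi$ be the antipode of the Steenrod algebra. We have $Sq(\iota\otimes\chi(Sq)Sq^j\iota)=Sq\,\iota\otimes Sq^j\iota$, and $Sq$ is the identity on the cohomology of a sphere. Hence
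$$\langle Sq^i\iota\otimes Sq^j\iota,\,\xi_k\rangle=\langle\iota\otimes\chi(Sq^i)Sq^j\iota,\,\xi_k\rangle .$$
By Milnor's definition of $\xi_k$ [Mil], the right side is the coefficient of $t^{2^k}$ in $\chi(Sq^i)Sq^jt$. (The opposite convention exchanges $\xi_k$ and $\zeta_k$ and does not change $w$.) Now
$$Sq\,t=t+t^2,\qquad \chi(Sq)\,t=t+t^2+t^4+\cdots,\qquad \chi(Sq)\,t^2=t^2+t^4+\cdots .$$
So the coefficient is $1$ exactly for $(i,j)=(m,0)$ and $(m-1,1)$. Therefore
$$p(\xi_k)=\alpha^{m-1}(\alpha+\beta),\qquad p(\xi_k\zeta_k)=\alpha^{m+1}\beta^{m-1}+\alpha^{m-1}\beta^{m+1}.$$
Exactly one term of $p(\xi_k\zeta_k)$ has $\alpha$-exponent less than $m$, so $\theta(w)=1$.

**Conclusion.**

By Steps 2 and 3 and the Lemma, $[w]\notin B_{2m}$. Together with Step 1, this says that $N(\xi_k)$ is nonzero on $E_{2m+1}$ and is hit by $d_{2m+1}$. The source of this differential is a subquotient of
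$$\hat H^{-2m-1}(C_2;\pi_{-2m}W)=\mathbb F_2\{u^{m+1}a^{-2m-1}\}.$$
So this generator survives to $E_{2m+1}$ and hits $N(\xi_k)$. Multiplying by $a^{2m+1}$ gives (T$_k$). ∎

### Proof of (b)

Dividing (T$_k$) by $a^{2^k}$ gives
$$d_{2m+1}(x^{2^k})=[\xi_k\zeta_k]x^{-m}\ne0.$$
If $d_2(x)$ were zero, the Leibniz rule would give $d_3(x^2)=0$, contradicting the case $k=1$. So $d_2(x)$ is the only nonzero class of its degree, namely $[\xi_1]x^{-1}$.

For each $j\ge0$, the class $x^{2^j}$ is a unit on the page where it supports its differential $d$. For any odd integer $l$, the Leibniz rule then gives
$$d(x^{2^jl})=x^{2^j(l-1)}\,d(x^{2^j})\neq0.$$
This accounts for every power of $x$ except the permanent cycle $1$. ∎

## 4. The correspondence with slice differentials

We now prove (c). Write $\Phi=\Phi^{C_2}$. For a $C_4$-spectrum $Z$, we regard $\Phi Z$ only as a spectrum with an action of $C_4/C_2\cong C_2$.

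**The spectrum $\Phi X$.** Let $B$ be a cofibrant orthogonal model of $BP_{\mathbb R}$. Then $X=B\wedge B$, and a generator $\gamma$ of $C_4$ acts by $\mathrm{swap}\circ(1\wedge\gamma^2)$.

The functor $\Phi$ is lax symmetric monoidal, and $\Phi B\wedge\Phi B\to\Phi(B\wedge B)$ is an equivalence [MM, V.4.7]. The residual action is $\Phi(\gamma)$, and $\Phi(\gamma^2)$ is the identity of $\Phi B$ [ABG+, §2.1]. So this equivalence takes the swap action to the residual action. Since $\Phi B\simeq H$ [HK], we get a unital equivalence $\Phi X\simeq R$ of spectra with $C_2$-action.

**The map.** The $n$-th stage $P_nX$ of the regular slice filtration is built by colimits and extensions from cells
$$C_{4+}\wedge_KS^{j\rho_K},\qquad j|K|\ge n,$$
where $\rho_K$ is the regular representation of $K$. The functor $\Phi$ sends such a cell to zero if $K$ is trivial, and otherwise to a wedge of spheres of dimension $j|K|/2$.

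Hence $\Phi P_nX$ is $\lceil n/2\rceil$-connective. The maps $\Phi P_nX\to R$ therefore lift canonically to a map of filtered objects
$$\Phi P_nX\to\tau_{\ge\lceil n/2\rceil}R.$$
For $V\in RO(C_4)$, with $\bar V=V^{C_2}$, we obtain filtered maps
$$(S^{-V}\wedge P_nX)^{C_4}\to\big(S^{-\bar V}\wedge\tau_{\ge\lceil n/2\rceil}R\big)^{hC_2}\to\big(S^{-\bar V}\wedge\tau_{\ge\lceil n/2\rceil}R\big)^{tC_2}.$$
The composite induces the required map $f$ of spectral sequences. It takes multiplication by $a_\lambda$ to the identity and multiplication by $a_\sigma$ to multiplication by $a$. So it factors through both localizations.

**Sources.** The class $u_{2\sigma}^j$ lies in the homotopy of the zero slice $H\underline{\mathbb Z}_{(2)}$ and restricts to $1$ on $C_2$. Its image in
$$\pi_0(S^{2j\sigma-2j}\wedge H)^{hC_2}=\mathbb F_2\{u^{2j}\}$$
therefore restricts to $1\in\mathcal A_0$. Thus $f(u_{2\sigma}^j)=u^{2j}$.

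**Targets.** After doubling, (T$_k$) has length $2(2m+1)-1=4m+1$, which is the length of (S$_k$). On that page, naturality and (a) give
$$f\big(N(\bar t_k)a_\lambda^ma_\sigma^{2m+1}\big)=d_{4m+1}\big(u^{2^k}\big)=N(\xi_k)a^{2m+1}\ne0 .$$
This proves (c) and completes the proof of the Theorem. ∎

## 5. Remarks

**The flow of information is reversed.** Neither (a) nor the calculation $f(u_{2\sigma}^j)=u^{2j}$ uses the slice differentials theorem. Together they show that $u_{2\sigma}^{2^{k-1}}$ must support a slice differential of length at most $2^{k+2}-3$. The nonvanishing of $[\xi_k\zeta_k]$ in Tate cohomology, an input in [MSZ], is here a consequence of (a).

**Convergence and recovery.** Theorems 1.2 and 1.3 of [MSZ] were not needed above. For completeness, and with no claim of novelty, both follow from connectivity. Let $G$ be a cyclic $2$-group and $Z$ a $G$-spectrum.

- For $n\ge0$, the spectrum $P_nZ$ is $\lceil n/|G|\rceil$-connective. Smashing with $S^{\infty V}$ preserves this, and it preserves the equivalence $\operatorname{colim}_{n\to-\infty}P_nZ\simeq Z$. So the filtration $a_V^{-1}P_nZ$ is exhaustive, and in each degree its homotopy vanishes for large $n$. The localized slice spectral sequence therefore converges strongly.
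- Let $\lambda$ be a faithful two-dimensional rotation representation of $G$. The fibre of $(P^n_nZ)^G\to(a_\lambda^{-1}P^n_nZ)^G$ is $(\Sigma^nH\pi_n^eZ)_{hG}$, which is $n$-connective. So localization is an isomorphism on $E_2$ in positive filtration. In filtration $0$ it is onto, with kernel the transfers from the trivial subgroup.
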